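# A Factor-Two Law for Unit-Root Inference in Softplus INGARCH Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Zhu (2026) showed that a softplus INGARCH model can be stationary at a unit root, and that the Wald test is valid there when the mean is finite. We obtain inference on the whole non-explosive region. Uniformly over stationary, nearly integrated and nonstationary models, the Wald statistic for persistence lies asymptotically between a negative half-normal and a standard normal variable. The usual unit-root test therefore has asymptotic size exactly twice its nominal level, and doubling its $p$-value repairs it. A 95% Wald interval becomes uniformly valid when it is lengthened by about 7%. At a stationary unit root with tail index $\kappa<1$, the left tail of the limit law is exactly $2/(1+\kappa)$ times the normal tail. The factor two comes from a finite-sample inequality for diffusions. This inequality also shows that the Dickey–Fuller and local-to-unity $t$-densities, without deterministic terms, never exceed twice the normal density.

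## 1 Introduction

The coefficient sum of an INGARCH model measures how long a shock to a count series lasts. In the softplus model of Weiß, Zhu and Hoshiyar (2022), the observation $X_t$ has conditional mean
$$M_t=s_c(\omega+\alpha X_{t-1}+\beta M_{t-1}),\qquad s_c(x)=c\log(1+e^{x/c}),\tag{1}$$
and conditional variance $\sigma^2M_t$. The coefficient sum is $\phi=\alpha+\beta$. Lu and Zhu (2026) found that the unit root $\phi=1$ is compatible with stationarity exactly when
$$\kappa:=-2\omega/(\alpha^2\sigma^2)$$
is positive, and that $\kappa$ is then the tail index. They proved that the Wald statistic for $\phi$ is asymptotically normal at each fixed parameter with $\phi<1$, or with $\phi=1$ and $\kappa>1$. They left the other regimes open.

A practitioner cannot rule those regimes out. A unit-root test is needed precisely when stationarity is in doubt. For the crime series that Lu and Zhu display, the four best-fitting scales give intercept estimates between $-0.031$ and $0.010$, so even the sign of $\kappa$ is uncertain. Is there one procedure that is valid without knowing the regime?

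There are two difficulties. The limit law depends on $\kappa$ and on a local-to-unity parameter that cannot be estimated consistently. Moreover, when $0<\kappa<1$, the process spends most of its time at low levels, while a few long excursions supply most of the information about $\phi$. A diffusion approximation in calendar time then degenerates.

We show that one procedure suffices, and that it needs only the normal table. Let $T_n(\phi)$ be the Wald statistic evaluated at the true value, and let $\Phi$ be the standard normal distribution function. Uniformly over compact sets of identified parameters with $\phi\le1$,
$$\Phi(z)-o(1)\le\Pr\{T_n(\phi)\le z\}\le2\Phi(z)+o(1).$$
Both bounds are attained. We also find the limit law and the convergence rate at every unit root. The main tool is an exact inequality for $t$-ratios of monotone diffusions, which we prove by comparing the cyclic shifts of a Brownian bridge. To our knowledge, it is new even for the Dickey–Fuller distribution.

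Section 2 presents the model and the inequality. Section 3 develops inference and relates it to earlier work. Section 4 concludes, and the appendices contain the proofs.

## 2 Softplus affine processes and monotone diffusions

### 2.1 The setting

Let $(G_m)_{m\ge0}$ be a convolution semigroup of laws on $[0,\infty)$, where $G_m$ has mean $m$ and variance $\sigma^2m>0$ for $m>0$. Given the past $\mathcal F_{t-1}$, the observation $X_t$ has law $G_{M_t}$, and $M_t$ follows (1). Put $U_t=X_t-M_t$. We keep the assumptions of Lu and Zhu (2026).

**Assumption 1.** $G_1$ has all moments. Either $G_1(\{0\})>0$, or the laws $G_m$ have a density that is positive and jointly continuous in $(m,x)\in(0,\infty)^2$.

**Assumption 2.** $|\beta|<1$.

Poisson, negative binomial and gamma families are covered. We use three facts from their Lemma 1 and Theorems 1–3.

- **(F1)** For every $q\ge2$, $\mathbb E(|U_t|^q\mid\mathcal F_{t-1})\le C_q(1+M_t)^{q/2}$.
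- **(F2)** The chain $(M_t)$ has a unique invariant probability if $\phi<1$, or if $\phi=1$ and $\kappa>0$. It has none if $\phi=1$ and $\kappa\le0$.
- **(F3)** If $\phi=1$ and $\kappa>0$, the invariant law satisfies $\Pr(M>y)\sim Cy^{-\kappa}$ for some $C>0$.

### 2.2 A factor-two inequality

Let $N$ be standard normal. We say that $T$ has the *factor-two property* if
$$\Pr(T\le z)\ge\Phi(z)\ \text{ for all }z,\qquad \Pr(T\in E)\le2\Pr(N\in E)\ \text{ for all Borel }E.$$
Such a variable is stochastically between $-|N|$ and $N$. The property is preserved by weak convergence.

The $t$-ratio for a drift coefficient of a diffusion has the form $W(\tau)/\sqrt\tau$. Here $W$ is the score, which is a Brownian motion when time is measured by observed information, and $\tau$ is the information in the sample. On this time scale, write the state $V$ and the elapsed calendar time $\Lambda$ as
$$dV_u=dW_u+\psi(V_u)\,du+dR_u,\qquad V_0=v_0>0,\qquad\Lambda(u)=\int_0^ur(V_s)\,ds,$$
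where $R$ reflects $V$ upward at $v_0$.

**Theorem 1.** *Let $\psi$ and $r>0$ be Lipschitz on $[v_0,\infty)$. Suppose that $v\psi(v)$ and $r(v)$ are nonincreasing and that $vr(v)$ is nondecreasing. For every horizon $x>0$, the ratio $W(\tau)/\sqrt\tau$ with $\tau=\Lambda^{-1}(x)$ has the factor-two property.*

The main example is the square-root diffusion
$$dY_t=(\delta-bY_t)\,dt+2\sqrt{Y_t}\,d\widetilde W_t,\qquad T=\frac{\int_0^x\sqrt{Y_t}\,d\widetilde W_t}{(\int_0^xY_t\,dt)^{1/2}},\qquad b\ge0,\tag{2}$$
where $\widetilde W$ is a Brownian motion. Suppose that $Y$ starts from, and is reflected at, $v_0>0$. The time change $u=4\int Y\,dt$ gives $\psi(v)=\delta/(4v)-b/4$ and $r(v)=1/(4v)$. Theorem 1 therefore applies for every real $\delta$. When $\delta>0$, the barrier can be removed.

**Corollary 1.** *If $\delta>0$, $b\ge0$ and $Y_0=0$, the ratio $T$ in (2) has the factor-two property.*

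For $\delta=1$, $Y$ is a squared Ornstein–Uhlenbeck process. Then $T$ is the local-to-unity limit of the $t$-statistic in a linear AR(1) model without deterministic terms (Chan and Wei, 1987; Phillips, 1987). At $b=0$ it has the law of Dickey and Fuller (1979), whose 1%, 5% and 10% points are $-2.57$, $-1.94$ and $-1.62$. The bound gives $-2.58$, $-1.96$ and $-1.64$, so little is lost.

## 3 Inference

### 3.1 Poisson QMLE

The scale $c$ is fixed and known. Write $\theta=(\omega,\alpha,\phi)^\top$, so that $\beta=\phi-\alpha$. Let $\Theta$ be a compact set on which $|\beta|\le\rho<1$; it may contain points with $\phi>1$. Let $\widetilde M_t(\theta)$ follow (1) from a fixed positive starting value. The Poisson QMLE $\widehat\theta$ maximizes
$$Q_n(\theta)=\sum_{t=1}^n\{X_t\log\widetilde M_t(\theta)-\widetilde M_t(\theta)\}$$
over $\Theta$. With $\widehat M_t=\widetilde M_t(\widehat\theta)$ and $\widehat D_t=\partial_\theta\widetilde M_t(\widehat\theta)$, put
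$$\widehat\sigma^2=\frac{\sum(X_t-\widehat M_t)^2}{\sum\widehat M_t},\qquad \mathrm{se}^2=\widehat\sigma^2\Big[\Big(\sum\widehat D_t\widehat D_t^\top/\widehat M_t\Big)^{-1}\Big]_{33},\qquad T_n(\phi)=\frac{\widehat\phi-\phi}{\mathrm{se}}.$$
The statistic of Lu and Zhu (2026) is $T_n(1)$.

The true parameter ranges over a compact set $\mathcal K\subset\operatorname{int}\Theta$ on which $\phi\le1$ and $\alpha\ne0$. The last condition is needed for identification. The unknown starting value $M_0$ ranges over a bounded interval $(0,\bar m]$. Assumptions 1 and 2 hold throughout.

### 3.2 At the unit root

**Theorem 2.** *Fix $\theta\in\mathcal K$ with $\phi=1$. Then $T_n(1)\Rightarrow T_\kappa$, and $\mathrm{se}$ has exact order $1/\lambda_n^0$ in probability, as follows.*

1. *If $\kappa\ge1$, then $T_\kappa$ is standard normal. The rate is $\lambda_n^0=\sqrt n$ for $\kappa>1$ and $\lambda_n^0=\sqrt{n\log n}$ for $\kappa=1$.*
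2. *If $0\le\kappa<1$, then $T_\kappa=W(\tau)/\sqrt\tau$. Here $W$ drives a Bessel process of dimension $1-\kappa$ started at zero, and $\tau$ is its inverse local time at zero, evaluated at one. Moreover,*
$$\Pr(T_\kappa\le z)=\frac{2}{1+\kappa}\,\Phi(z),\qquad z\le0.\tag{3}$$
*In particular, $T_0$ has the law of $-|N|$. The rate is $\lambda_n^0=n^{1/(1+\kappa)}$ for $\kappa>0$ and $\lambda_n^0=n/\log n$ for $\kappa=0$.*
3. *If $\kappa<0$, then $T_\kappa$ is the ratio (2) with $\delta=-2\kappa$, $b=0$ and $Y_0=0$. The rate is $\lambda_n^0=n$.*

The limits do not depend on $M_0$. By conditioning, they also hold for a stationary solution. At a stationary unit root with infinite mean and $\kappa<1$, the test with nominal level $\zeta\le1/2$ thus rejects with limiting probability exactly $2\zeta/(1+\kappa)$.

### 3.3 Uniform inference

**Theorem 3.** *Along every sequence of true parameters $\theta_n\in\mathcal K$ and starting values in $(0,\bar m]$, the statistic $T_n(\phi_n)$ is tight, and each of its limit laws has the factor-two property. Hence, for every $z$,*
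$$\Phi(z)\le\liminf_n\inf_{\theta,M_0}\Pr\{T_n(\phi)\le z\}\le\limsup_n\sup_{\theta,M_0}\Pr\{T_n(\phi)\le z\}\le2\Phi(z).$$

Theorem 2 shows that both bounds are sharp. The lower bound is attained when $\kappa\ge1$, and the upper bound when $\omega=0$ and $z\le0$.

**Corollary 2.** *Let $0<\zeta<1$.*

1. *The test that rejects $H_0:\phi=1$ when $2\Phi(T_n(1))<\zeta$ has asymptotic size at most $\zeta$, uniformly over the null parameters in $\mathcal K$. The size is exactly $\zeta$ if $\mathcal K$ contains a null parameter with $\omega=0$.*
2. *The interval*
$$\big[\widehat\phi-\Phi^{-1}(1-\zeta/2)\,\mathrm{se},\ \ \widehat\phi+\Phi^{-1}(1-\zeta/4)\,\mathrm{se}\big]$$
*has asymptotic coverage at least $1-\zeta$, uniformly over $\mathcal K$.*

At the 95% level, the interval is $[\widehat\phi-1.96\,\mathrm{se},\ \widehat\phi+2.24\,\mathrm{se}]$. It requires no estimate of $\kappa$ and no simulation. If $c$ is only known to belong to some set, the union of the intervals over that set remains valid.

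### 3.4 Local alternatives

The correction costs nothing in the rate of testing.

**Theorem 4.** *Fix $(\omega,\alpha,1)\in\mathcal K$ with rate $\lambda_n^0$, and let the true parameter be $(\omega,\alpha,\phi_n)\in\mathcal K$. If $\lambda_n^0(1-\phi_n)\to\infty$, the test of Corollary 2 rejects with probability tending to one. If $\lambda_n^0(1-\phi_n)\to0$ and the observations are Poisson, no test has limiting power above its level.*

### 3.5 Connections with related work

**Count autoregressions.** The case $\kappa>1$ of Theorem 2 is due to Lu and Zhu (2026). For critical branching processes with immigration, Wei and Winnicki (1990) obtained squared Bessel limits like that in part 3. Barreto-Souza and Chan (2024) and Anne et al. (2026) study local-to-unity or mildly integrated linear models, and Lu (2026) studies their drift at the unit root. These linear models have positive intercepts, so the range $\kappa\ge0$ does not arise.

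**Linear autoregressions.** Abadir (1995) gives series expansions and tail approximations for the Dickey–Fuller $t$-law. The grid bootstrap of Hansen (1999) is uniformly valid for linear models (Mikusheva, 2007); it simulates critical values over a parameter grid. We reduce uniformity to subsequences, as in Andrews and Guggenberger (2009), and then bound all the limits at once.

**Brownian identities.** The proof of Theorem 1 starts from a random scaling identity of the kind studied by Pitman and Yor (1998). Averaging over cyclic shifts is the classical device behind ballot theorems (Takács, 1967). Our addition is the pathwise comparison of the shifts. Bertoin (1990) showed that the drift of a Bessel process of dimension below one is a stable process in local time. Formula (3) combines this structure with Kendall's identity.

## 4 Conclusion

The Wald statistic for persistence has normal, stable-ratio, half-normal and squared Bessel limits in different parts of the parameter space. All of them obey the same two bounds, and this gives a single test and a single confidence interval for the whole non-explosive region. The results for the count model are asymptotic, and we have not studied their finite-sample accuracy. Explosive true parameters and joint estimation of $c$ are not covered.

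## References

Abadir, K. M. (1995). The limiting distribution of the t ratio under a unit root. *Econometric Theory* 11, 775–793.

Andrews, D. W. K. and Guggenberger, P. (2009). Hybrid and size-corrected subsampling methods. *Econometrica* 77, 721–762.

Anne, G., Lu, Y., Yu, X. and Zhou, X. (2026). Near-unit-root theory for affine processes. arXiv:2605.27859.

Barreto-Souza, W. and Chan, N. H. (2024). Nearly unstable integer-valued ARCH process and unit root testing. *Scand. J. Statist.* 51, 402–424.

Bertoin, J. (1990). Excursions of a $\mathrm{BES}_0(d)$ and its drift term ($0<d<1$). *Probab. Theory Related Fields* 84, 231–250.

Bertoin, J. (1996). *Lévy Processes*. Cambridge University Press.

Blumenthal, R. M. and Getoor, R. K. (1968). *Markov Processes and Potential Theory*. Academic Press.

Chan, N. H. and Wei, C. Z. (1987). Asymptotic inference for nearly nonstationary AR(1) processes. *Ann. Statist.* 15, 1050–1063.

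Dickey, D. A. and Fuller, W. A. (1979). Distribution of the estimators for autoregressive time series with a unit root. *J. Amer. Statist. Assoc.* 74, 427–431.

Ethier, S. N. and Kurtz, T. G. (1986). *Markov Processes: Characterization and Convergence*. Wiley.

Hansen, B. E. (1999). The grid bootstrap and the autoregressive model. *Rev. Econ. Statist.* 81, 594–607.

Jacod, J. and Shiryaev, A. N. (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Springer.

Lu, Y. (2026). Drift inference for unit-root Galton–Watson processes with immigration. arXiv:2609.17999.

Lu, Y. and Zhu, F. (2026). Stationary unit roots and inference in softplus INGARCH models. arXiv:2610.19421.

Mikusheva, A. (2007). Uniform inference in autoregressive models. *Econometrica* 75, 1411–1452.

Phillips, P. C. B. (1987). Towards a unified asymptotic theory for autoregression. *Biometrika* 74, 535–547.

Pitman, J. and Yor, M. (1998). Random Brownian scaling identities and splicing of Bessel processes. *Ann. Probab.* 26, 1683–1702.

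Takács, L. (1967). *Combinatorial Methods in the Theory of Stochastic Processes*. Wiley.

van de Geer, S. (2000). *Empirical Processes in M-Estimation*. Cambridge University Press.

Wei, C. Z. and Winnicki, J. (1990). Estimation of the means in the branching process with immigration. *Ann. Statist.* 18, 1757–1773.

Weiß, C. H., Zhu, F. and Hoshiyar, A. (2022). Softplus INGARCH models. *Statist. Sinica* 32, 1099–1120.

## A Proofs for Section 2

### A.1 Proof of Theorem 1

*Step 1. Pathwise monotonicity.* Fix a continuous path $w:\mathbb R\to\mathbb R$, a scale $\lambda>0$ and a time $p$. Let $v_p^\lambda(s)$, $s\ge p$, solve $dv=dw+\lambda\psi(\lambda v)\,ds$, started from and reflected at $v_0/\lambda$. Since $\psi$ is Lipschitz, the solution is unique and continuous in $(w,\lambda,p)$. Put
$$k_p^\lambda(s)=\lambda^2r(\lambda v_p^\lambda(s)),\qquad I_p(\lambda)=\int_p^{p+1}k_p^\lambda(s)\,ds.$$

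Solutions increase with the starting value, the barrier, the drift and the increments of $w$. Indeed, while the supposedly smaller solution is strictly the larger, it is not being reflected, and Gronwall's lemma applies to the difference.

By assumption, $\lambda\psi(\lambda v)$ is nonincreasing in $\lambda$, so $v_p^\lambda$ is nonincreasing in $\lambda$. Also $v_{p'}^\lambda\ge v_p^\lambda$ on $[p,\infty)$ when $p'\le p$. The two conditions on $r$ now give
$$k_p^\lambda(s)/\lambda\text{ is nondecreasing in }\lambda,\qquad k_{p'}^\lambda(s)\le k_p^\lambda(s)\quad(p'\le p\le s).\tag{A.1}$$
Thus $I_p$ is an increasing bijection of $(0,\infty)$. Its inverse $\lambda_p(x)$ satisfies $d\lambda_p/\lambda_p\le dx/x$.

*Step 2. Random scaling.* Let $w$ be a Brownian motion on $[0,1]$. For each $\lambda$,
$$\big(W(\lambda^2)/\lambda,\ \Lambda(\lambda^2),\ \lambda^2r(V_{\lambda^2})\big)\overset d=\big(w(1),\ I_0(\lambda),\ k_0^\lambda(1)\big).$$
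In particular, $\Lambda(\infty)=\infty$. Write $T(x)$ for the ratio at horizon $x$. Take bounded continuous $f,\chi\ge0$, with $\chi$ compactly supported in $(0,\infty)$. The substitutions $x=\Lambda(u)$ and $u=\lambda^2$ give
$$\begin{aligned}\int\chi(x)\,\mathbb Ef(T(x))\,dx&=2\,\mathbb E\int\chi(I_0(\lambda))f(w(1))k_0^\lambda(1)\frac{d\lambda}\lambda\\&\le2\int\chi(x)\,\mathbb E\big[f(w(1))k_0^{\lambda_0(x)}(1)\big]\frac{dx}x.\end{aligned}\tag{A.2}$$

*Step 3. Cyclic shifts.* Fix $x$ and write $\lambda_p=\lambda_p(x)$. Extend $w$ by $w(s+1)=w(s)+w(1)$. Given $w(1)$, the law of the increments of $w$ is invariant under shifts. Hence
$$\mathbb E\big[k_0^{\lambda_0}(1)\mid w(1)\big]=\mathbb E\Big[\int_0^1k_{s-1}^{\lambda_{s-1}}(s)\,ds\ \Big|\ w(1)\Big].$$
The integrand and the continuous map $p\mapsto\lambda_p$ both have period one. Choose $p$ to maximize $\lambda_p$. For $p\le s\le p+1$, (A.1) gives
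$$k_{s-1}^{\lambda_{s-1}}(s)\le k_{s-1}^{\lambda_p}(s)\le k_p^{\lambda_p}(s).$$
The integral over one period is therefore at most $I_p(\lambda_p)=x$. So (A.2) is at most $2\,\mathbb Ef(N)\int\chi$. Since $T(x)$ is continuous in $x$, we obtain $\mathbb Ef(T(x))\le2\,\mathbb Ef(N)$ for every $x$.

*Step 4. The lower bound.* The process $Z_s=e^{-s/2}W(e^s)$ is a stationary Ornstein–Uhlenbeck process, with generator $\mathcal Af=(\Phi'f')'/(2\Phi')$. Put $q(s,z)=\Pr(\tau>e^s\mid Z_s=z)$. Raising $z$ adds an increasing linear function to the Brownian bridge, which raises $V$ and lowers $\Lambda$. Thus $q$ is nondecreasing in $z$.

Let $f$ be smooth and nondecreasing, with $f'$ compactly supported. Since $\tau\ge x/r(v_0)$, Dynkin's formula and integration by parts give
$$\mathbb Ef(Z_{\log\tau})-\mathbb Ef(N)=\int\mathbb E[q(s,N)\mathcal Af(N)]\,ds=-\frac12\iint\Phi'(z)f'(z)\,q(s,dz)\,ds\le0.$$
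Hence $\Pr(T(x)\le z)\ge\Phi(z)$. ∎

### A.2 Proof of Corollary 1

Let $Y'$ be the version reflected at $v_0$, driven by the same noise, with regulator $R$. By comparison, $Y'\ge Y$, and so $\mathbb E|Y_t'-Y_t|\le v_0+\mathbb ER_t$. Choose $q\in(0,1)$ with $q\ge1-\delta/2$. Itô's formula for $y^q$ gives $v_0^{q-1}\mathbb ER_x\le C(1+\mathbb ER_x)^q$. Hence $\mathbb ER_x\to0$ as $v_0\to0$. Both integrals in (2) converge in probability, and the factor-two property passes to the limit. ∎

## B Proofs for Section 3

### B.1 Common tools

Fix a sequence $\theta_n\in\mathcal K$ of true parameters and a sequence of starting values. We pass to subsequences freely, assume $\theta_n\to\theta_\infty$, and usually drop the index $n$. In this appendix, $\delta$ denotes a small positive number. The constants $C$ and $c_0>0$ do not depend on $n$ or $t$. We write $Y\asymp_py$ if $Y/y$ and $y/Y$ are $O_p(1)$. Put
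$$H_t=1+M_t,\qquad\varepsilon_t=U_t/\sqrt{H_t},\qquad S=\sum U_t,\qquad N_p=\sum H_t^p,$$
$$A=N_1,\qquad B=N_{-1},\qquad\Gamma=AB/n^2\ge1,\qquad L=1+\log\Gamma.$$
Sums run over $1\le t\le n$; their end terms will be negligible. By (F1), all conditional moments of $\varepsilon_t$ are bounded. Let $\mathcal Lf(h)=\mathbb E[f(H_{t+1})\mid H_t=h]-f(h)$. When $\phi_\infty=1$, put
$$a=\alpha^2\sigma^2/2,\qquad b=(1-\phi)/a\to0,\qquad\kappa_n=-\omega/a-b,$$
and let $\kappa=\lim\kappa_n$.

Suppose that a martingale with values in a Hilbert space has predictable quadratic variation at most $Q$. For any deterministic $y>0$, its terminal norm is
$$O_p\big(\sqrt Q\,\{1+|\log(Q/y)|\}\big).\tag{B.1}$$
Indeed, by stopping and Chebyshev's inequality, the probability that $Q\le2^{j+1}y$ and that the norm exceeds $K(1+|j|)\sqrt{2^jy}$ is at most $2K^{-2}(1+|j|)^{-2}$. Now sum over $j\in\mathbb Z$.

**Lemma 1.** *Let $\phi_\infty=1$. Suppose that $|f'(y)|+|f''(y)|\le e_0y^k$ on $[1,\infty)$ for a fixed $k$. Suppose also that $|f^{(j)}(y)|\le e(h)h^{2-j}$ for $j=2,3,4$ whenever $y\ge1$ and $|y-h|\le h/2$. Then*
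$$\mathcal Lf(h)=a\{hf''(h)-(\kappa_n+bh)f'(h)\}+O\big(e(h)(1+b^2h^2)+e_0h^{-2}\big).$$

*Proof.* Given $H_t=h$, the increment is $D=-a(\kappa_n+bh)+\alpha U_t+\mathcal E$, where $\mathcal E\ge0$ is the difference between softplus and its argument. By (F1), $\Pr(|D|>h/2)$ and all moments of $\mathcal E$ decay faster than every power of $h$. The cumulants of $U_t$ are proportional to $M_t$. Therefore
$$\mathbb ED^2=2ah+O(1+b^2h^2),\qquad|\mathbb ED^3|\le C(h+bh^2+b^3h^3),\qquad\mathbb ED^4\le C(h^2+b^4h^4).$$
Apply Taylor's formula on $\{|D|\le h/2\}$. ∎

In particular,
$$\mathcal Lh\le C-abh,\qquad\mathcal Lh^2=2ah(1-\kappa_n-bh)+O(1+b^2h^2)\le Ch-abh^2.\tag{B.2}$$
By the maximal inequality for supermartingales, for $y\ge1$ the chain stays $O_p(y)$ until $\sum_tH_t$ exceeds $y^2$. If instead $\phi_\infty<1$, then
$$H_{t+1}\le C+\varrho H_t+C\varepsilon_t^2\quad\text{for some }\varrho<1,\tag{B.3}$$
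so all moments of $H_t$ are bounded. In either case $A=O_p(n^2)$. Thus $\Gamma=O_p(B)$ and $L=O_p(\log(2+B))$.

**Lemma 2.** *If the chain $(H_t)$ at $\theta_\infty$ has an invariant law $\pi$, then $n^{-1}\sum f(H_t)\to\pi(f)$ in probability for every bounded continuous $f$. Otherwise, the proportion of time spent in any compact set tends to zero in probability.*

*Proof.* Let $P_n$ be the transition kernel and $\pi_n$ the empirical law. For continuous, compactly supported $f\ge0$, the martingale law of large numbers gives $\pi_n(P_nf-f)\to0$. Also $P_nf\to P_\infty f$ locally uniformly. Every vague limit $\nu$ of $\pi_n$ therefore satisfies $\nu P_\infty\le\nu$. Being finite, it is invariant. By (F2), it is a multiple of $\pi$, or zero if $\pi$ does not exist.

It remains to show that no mass escapes when $\pi$ exists. If $\phi_\infty<1$, this follows from (B.3). If $\phi_\infty=1$ and $0<q<\kappa$, Lemma 1 gives $\mathcal Lh^{1+q}\le C-c_0h^q$, so $\mathbb EN_q=O(n)$. ∎

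### B.2 The score and the information

**Proposition 1.** *Along a subsequence, there is a deterministic $\lambda=\lambda_n$ such that $A\asymp_p\lambda^2$ and $\max_tH_t=O_p(\lambda)$. Moreover, $B\to\infty$ in probability, and $\Gamma\ge1+c_0$ and $B\le(1-c_0)n$ with probability tending to one. One of three regimes holds.*

- **I.** *$\phi_\infty<1$ or $\kappa>1$. Then $\lambda=\sqrt n$, and $\mathbb EN_{1+\delta}=O(n)$ for some $\delta>0$.*
- **II.** *$\Gamma\to\infty$, and $S/(\sigma\sqrt A)$ converges to a law with the factor-two property.*
- **III.** *$A$ and $B$ are asymptotically equivalent to deterministic sequences, $\Gamma$ has a finite limit, $B=o_p(n)$ and $N_{-2}=o_p(B)$.*

*In regimes II and III, $\phi_\infty=1$, $A/n\to\infty$ and $b^2A=O_p(n)$.*

*Proof.* Regime I follows from Lemma 2 and its proof. Here $\Gamma\to\pi(h)\pi(1/h)>1$, because $\alpha\ne0$ makes $\pi$ nondegenerate. From now on, let $\phi_\infty=1$ and $\kappa\le1$.

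*Step 1. A test function that measures time.* Take a sequence $b_*\to0$ with $b_*>0$ and $b_*\ge b$. Define $F(1)=0$ and
$$J(h)=\int_0^\infty(1+w)^{-\kappa_n-1}e^{-b_*hw}\,dw,\qquad F'(h)=\frac{1-J(h)/J(1)}{b_*}.$$
Let $\mu=\mu(b_*)$ be the mean of the density proportional to $y^{-\kappa_n-1}e^{-b_*y}$ on $[1,\infty)$. Since $\kappa\le1$, we have $\mu\to\infty$. Integration by parts gives $\kappa_n+b_*\mu=1/J(1)$, so $b_*\mu\le C$, and
$$hF''-(\kappa_n+b_*h)F'=\mu-h,\qquad F'(1)=0.\tag{B.4}$$

On $[1,\infty)$ we have $0\le F'\le1/b_*$ and $F''\le\mu$. The function $F''$ is completely monotone. Hence $|F^{(j)}(y)|\le Cy^{2-j}F''(y/2)$ for $j=3,4$, and $F''(y)\le1/\{b_*(y-1)\}$. On bounded intervals, (B.4) makes these derivatives $O(\mu)$. Lemma 1 therefore gives
$$\mathcal LF(h)=a\{\mu\,\xi_n(h)-h+(b_*-b)hF'(h)\},$$
$$|\xi_n(h)-1|\le C\{F''(1\vee h/4)/\mu+h^{-2}+bh/\mu\}.$$

By (B.4), $F/\mu$ and its first two derivatives converge locally uniformly to those of a function with second derivative $h^{\kappa-1}$. Dominated convergence then shows that $\xi_n$ converges locally uniformly to a bounded continuous function $\xi$, which depends only on $\theta_\infty$.

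Put $\gamma=\pi(\xi)$ if $\kappa>0$, and $\gamma=1$ if $\kappa\le0$. In the second case compact sets are negligible by Lemma 2, and $\xi_n(h)$ is close to one at large $h$, apart from the term $bh/\mu$. In both cases Lemma 2 yields, uniformly in $k\le Kn$ for any fixed $K$,
$$a\gamma\mu k=F(H_k)-\mathcal M_k+a\sum_{t<k}H_t\{1-(b_*-b)F'(H_t)+O(b)\}+o_p(n\mu).\tag{B.5}$$
Here $\mathcal M$ is the martingale part of $F(H_k)$. Its increments have conditional variance at most $2aH_t/b_*^2$.

*Step 2. Positivity of $\gamma$.* Let $0<\kappa\le1$, and apply Step 1 at the fixed parameter $\theta_\infty$. Then $\mathcal LF=a\{\mu\xi_n-hJ(h)/J(1)\}$ is bounded. Since $F\ge0$,
$$k^{-1}\sum_{t<k}P_\infty^t\mathcal LF\ge-\min\{F/k,\|\mathcal LF\|_\infty\}.$$
Integrating against $\pi$ and letting $k\to\infty$ gives $\pi(\mathcal LF)\ge0$. Thus $\pi(\xi_n)\ge\pi(hJ)/\{\mu J(1)\}$.

The denominator has order $\int_1^{1/b_*}y^{-\kappa}dy$. The numerator has at least this order, by (F3) and because $J\ge c_0$ on $[1,1/b_*]$. Hence $\gamma>0$.

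*Step 3. Case (i): $nb^2\mu(b)\to\infty$.* Take $b_*=b$ and $\lambda^2=n\mu$, so that $b\lambda\to\infty$. Stop at time $n$, or earlier if $\sum_tH_t$ exceeds $2\gamma\lambda^2$. Until then, $F(H_k)$ and $\mathcal M_k$ are $O_p(\lambda/b)=o_p(\lambda^2)$. So (B.5) gives $\sum_{t<k}H_t=\gamma\mu k+o_p(\lambda^2)$. Early stopping therefore has vanishing probability, and $A/\lambda^2\to\gamma$.

Since $N_2\le A\max_tH_t=o_p(\lambda^4)$, the martingale central limit theorem gives $S/(\sigma\sqrt A)\Rightarrow N$.

*Step 4. Case (ii): $nb^2\mu(b)$ is bounded, or $b=0$.* Fix a constant $x$ above this bound. By continuity, choose $b_*\ge b$ with $nb_*^2\mu(b_*)=x$. Put $\lambda=1/b_*$, and assume that $b\lambda\to b_0\in[0,1]$. Then $n\mu=x\lambda^2$ and $n=o(\lambda^2)$. Define step processes on the information time scale by
$$u_k=\frac{2a}{\lambda^2}\sum_{t<k}H_t,\qquad V_n(u_k)=\frac{H_k}\lambda,\qquad W_n(u_k)=\frac\alpha\lambda\sum_{t<k}U_t,\qquad\Lambda_n(u_k)=\frac kn.$$

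On $\{u_{Kn}\le u\}$, (B.5) bounds $a\gamma xK$ by $O_p(1)+o_p(1)$, where the first term does not depend on $K$. Hence $\Lambda_n(u)=O_p(1)$ for each $u$.

The errors in (B.2) now sum to $O_p(n+b^2\lambda^3)=o_p(\lambda^2)$, and the jumps of $(V_n,W_n)$ are negligible by (F1). The diffusion approximation theorem (Ethier and Kurtz, 1986, Theorem 7.4.1) gives $(V_n,W_n)\Rightarrow(V,W)$, where $W$ is a Brownian motion and
$$d(V^2)=2V\,dW+(1-\kappa-b_0V)\,du,\qquad V_0=0.$$
This equation for $V^2$ is pathwise unique by the Yamada–Watanabe argument, since its drift is nonincreasing. If $\kappa=1$, then $V\equiv0$. If $\kappa<1$, then $V$ is a Bessel process of dimension $1-\kappa$ with added drift $-b_0/2$, and it spends no time at zero.

The increasing functions $b_*F'(\lambda v)\in[0,1]$ converge, locally uniformly in $v>0$, to
$$g(v)=1-\max(\kappa,0)\int_0^\infty(1+w)^{-\kappa-1}e^{-vw}\,dw.$$
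Where $H_t\ge\delta\lambda$, the increments of $\mathcal M$ equal $F'(H_t)\alpha U_t$ up to errors of conditional variance $O(H_t^2)=o(\lambda^2H_t)$. For $\kappa<1$, the information time spent below $\delta\lambda$ vanishes with $\delta$. For $\kappa=1$, we have $g(0+)=0$, and that region contributes negligibly to $\mathcal M$.

Dividing (B.5) by $\lambda^2$, we obtain jointly $\Lambda_n\Rightarrow\Lambda$, where
$$a\gamma x\,\Lambda(u)=\int_0^{V_u}g(v)\,dv-\int_0^ug(V)\,dW+\frac12\int_0^u\{1-(1-b_0)g(V)\}\,ds.$$
We identify $\Lambda$ in four cases.

- If $\kappa=1$, then $\Lambda$ is deterministic and linear.
- If $\kappa<0$, then $g=1$, and the right side equals $(|\kappa|/2)\int_0^uds/V_s$.
- If $\kappa=0$, the right side is the regulator of the reflected Brownian motion $V$.
- If $0<\kappa<1$, then $vg'-(\kappa+v)g=-v$. By Itô's formula, $\Lambda$ is constant on each excursion of $V$ from zero. It is a continuous nondecreasing additive functional, hence a multiple of the local time at zero (Blumenthal and Getoor, 1968, Section V.3). The multiple is positive. Otherwise $\int_0^{V_u}g$ would be a nonnegative supermartingale started at zero, which would force $V\equiv0$.

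In every case $\Lambda(\infty)=\infty$. Its inverse is almost surely continuous at level one, with a value $\tau\in(0,\infty)$. Therefore
$$2aA/\lambda^2\Rightarrow\tau,\qquad S/(\sigma\sqrt A)\Rightarrow W(\tau)/\sqrt\tau.\tag{B.6}$$

Now repeat this step for the diffusion
$$dH=-a(\kappa_n+bH)\,dt+\sqrt{2aH}\,d\widetilde W+dR,$$
started from and reflected at one, and observed up to time $\gamma n$. Since $F'(1)=0$, Itô's formula gives (B.5) without remainders, with calendar time in place of $\gamma k$. Since the derivative of $(h-1)^2$ vanishes at one, the approximation of $V^2$ also holds, with $(H-1)^2$ in place of $H^2$.

The $t$-ratios of these diffusions thus have the same limit (B.6). Each has the factor-two property by Theorem 1, and so does the limit.

In both cases (i) and (ii), $A\asymp_pn\mu$. Hence $A/n\to\infty$ and $b^2A=O_p(n)$. It remains to study $B$.

*Step 5. Cases with $\Gamma\to\infty$.* If $\kappa>0$, then $B/n\to\pi(1/h)\in(0,1)$, so $\Gamma\to\infty$.

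If $\kappa\le0$, then $B=o_p(n)$ by Lemma 2. Let $\nu_n$ be the probability measure that puts mass $H_t/A$ at $b_*H_t$. Then $B=Ab_*^2\int v^{-2}d\nu_n$. By the Cauchy–Schwarz inequality,
$$\Gamma^{-1/2}=\frac{\int v^{-1}d\nu_n}{(\int v^{-2}d\nu_n)^{1/2}}\le\nu_n([0,\delta])^{1/2}+\delta^{-1}\Big(\int v^{-2}d\nu_n\Big)^{-1/2}.$$
So $B$ and $\Gamma$ diverge whenever $\nu_n$ has a limit $\nu$ with no atom at zero and $\int v^{-2}d\nu=\infty$.

In case (ii), $\nu$ is the normalized occupation measure of $V$ on $[0,\tau]$. The law of the iterated logarithm at time zero gives $\int_0^\tau du/V^2=\infty$.

In case (i), (B.2) gives $\int v\,d\nu_n=O_p(1)$. For $s>0$, apply Lemma 1 with $f'(h)=he^{-sbh}$ and $e(h)=Ce^{-sbh/4}$. The accumulated errors are $O(n)$, while $f$ and its martingale part are $O_p(b^{-2}+\lambda/b)$. All are $o_p(A)$. Hence every limit satisfies
$$\int\{1-\kappa-(1+s)v\}e^{-sv}\,d\nu=0,\qquad s>0.$$
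Its Laplace transform is therefore $(1+s)^{\kappa-1}$. This gamma law has $\int v^{-2}d\nu=\infty$ when $\kappa\ge-1$.

*Step 6. Case (i) with $\kappa<-1$.* Here $b\mu\to|\kappa|$ and $nb\to\infty$. So $A\sim n|\kappa|/b$, and $B\ge n^2/A\asymp_pnb$.

Fix $0<q<\min(1,|\kappa|-1)$ and put $f(h)=(K+h)^{-q}$. Expand $f$ to second order, using $\mathbb ED\ge a(|\kappa_n|-bh)$ and $\mathbb E|D|^3\le C(h^{3/2}+b^3h^3)$. This gives
$$\mathcal Lf\le-q(K+h)^{-q-1}\{a(|\kappa_n|-q-1)-Cbh-CK^{-1/2}\}.$$
For a large fixed $K$, Young's inequality yields $\mathcal Lf\le-c_0f^{1+1/q}+Cb^{1+q}$ for all $h\ge1$. Summation gives $\mathbb EN_{-2}\le C(1+nb^{1+q})=o(nb)$.

By Jensen's inequality, the same drift bound brings $\mathbb Ef(H_t)$ below $Cb^q$ within $O(1/b)$ steps and keeps it there. Also $\mathbb EH_n\le C/b$ by (B.2). Thus $\log H_n=\log(1/b)+O_p(1)$.

Finally, Lemma 1 gives $\mathcal L\log h=a\{(|\kappa_n|-1)/h-b\}+O(h^{-2}+b^2)$. The martingale part of $\log H_n$ is $o_p(B)$ by (B.1). Therefore
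$$B=(1+o_p(1))\frac{abn+\log(1/b)}{a(|\kappa|-1)},\qquad\Gamma=(1+o_p(1))\frac{|\kappa|}{|\kappa|-1}\Big\{1+\frac{\log(1/b)}{abn}\Big\}.$$
Along a subsequence, this is regime II or regime III. ∎

### B.3 The Poisson QMLE

An *envelope* is a predictable sequence $Z_t=C(1+\sum_{j=1}^t\varrho^j|\varepsilon_{t-j}|^q)$ with constants $C$, $q$ and $\varrho<1$. Write $Y_t\preceq H_t^p$ if $|Y_t|\le Z_tH_t^p$ for some envelope, uniformly in $\theta$ and in large $n$. By Jensen's inequality, a product of envelopes is bounded by an envelope.

**Lemma 3.** *Suppose that $Y_t\preceq H_t^p$.*

1. *$\sum_{j\ge0}\rho^j|Y_{t-j}|\preceq H_t^p$.*
2. *If $p\le0$ or $p=1$, then $\sum|Y_t|=O_p(N_p)$.*
3. *Let $p\in\{-1,-1/2,0\}$, and let $Y_t(\theta)$ be predictable. Suppose that the bound holds on a box, for $Y_t$ and its first two $\theta$-derivatives. Then $\sup_\theta|\sum U_tY_t(\theta)|=O_p(LN_{2p+1}^{1/2})$. The factor $L$ is needed only for $p=-1$.*

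*Proof.* If $\phi_\infty<1$, then $H_t\preceq1$ by (B.3), and $N_p\asymp_pn$. Parts 1 and 2 follow at once.

If $\phi_\infty=1$, then (1) gives $|\sqrt{H_{t+1}}-\sqrt{\phi H_t}|\le C(1+|\varepsilon_t|)$. With $R_j=\sum_{i=1}^j(1+|\varepsilon_{t-i}|)$, iteration yields
$$\begin{gathered}(H_t/H_{t-j})^{\pm1}\le C\phi^{-j}R_j^2,\qquad H_{t-j}\le2\phi^{-j}(H_t+CR_j^2),\\|H_{t-j}-H_t|\le C\phi^{-j}(R_j^2\sqrt{H_t}+jbH_t).\end{gathered}\tag{B.7}$$
Since $\phi\to1$, any geometric weight absorbs the factor $\phi^{-j}$. This proves part 1.

In the $j$th term of $Z_tH_t^p$, compare $H_t$ with $H_{t-i}$, where $i\le j$ maximizes $|\varepsilon_{t-i}|$. This gives, for some $\varrho'<1$ and $q'$,
$$Z_tH_t^p\le C\sum_{i\ge1}\varrho'^{\,i}(1+|\varepsilon_{t-i}|)^{q'}H_{t-i}^p.\tag{B.8}$$
So $\sum|Y_t|\le C\sum_{t\ge0}(1+|\varepsilon_t|)^{q'}H_t^p$. The compensator of this sum is $O_p(N_p)$. For $p\le0$, its martingale part is $O_p(N_p)$ by (B.1). For $p=1$, stop when $\sum_tH_t$ exceeds $K\lambda^2$ and apply Markov's inequality. This proves part 2.

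For part 3, regard $\sum U_tY_t$ as a martingale in the Sobolev space $W^{2,2}$ of the three-dimensional box. This space embeds in the continuous functions. By part 2, the quadratic variation is $O_p(N_{2p+1})$. Apply (B.1) with $y=n^2/\lambda^2$, $n$ and $\lambda^2$, respectively. ∎

**Proposition 2.** *In every regime, $\mathrm{se}\asymp_p1/\lambda$. In regimes I and III, $T_n(\phi_n)\Rightarrow N$. In regime II, $T_n(\phi_n)=S/(\sigma\sqrt A)+o_p(1)$.*

*Proof.* Let $M_t(\theta)$ be the filter started from the true $M_0$. Using it in place of $\widetilde M_t(\theta)$ changes the criterion, its gradient, the information sum and the sums in $\widehat\sigma^2$ by $O_p(1)$, uniformly in $\theta$. Indeed, the filter recursion and its derivative recursion contract at rate $\rho$, as in the initialization lemma of Lu and Zhu (2026, Appendix C.1). The $t$th terms thus differ by at most $\rho^t$ times a polynomial in $t$ and $\max_{s\le t}X_s$, and the moments of $X_t$ grow at most polynomially. From now on, $Q_n$ uses $M_t(\theta)$.

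Put $(n_1,n_2,n_3)=(B,n,A)$, $\Delta=\theta-\theta_n$ and $\|\Delta\|_n^2=\sum_in_i\Delta_i^2$. To *normalize* a matrix means to divide entry $(i,j)$ by $\sqrt{n_in_j}$.

*Step 1. An exact linear representation.* Let $\eta_t(\theta)$ be the argument of $s_c$ in (1), and put $\eta_t=\eta_t(\theta_n)$ and $d_t=\eta_t(\theta)-\eta_t$. Let $p_t$ and $q_t$ be the averages of $s_c'$ and $(\log s_c)'$ over the segment from $\eta_t$ to $\eta_t(\theta)$. Then $0<p_t<1$ and $M_t(\theta)-M_t=p_td_t$. With $x_t=(1,U_t,M_t)^\top$ and the candidate value of $\beta$,
$$d_{t+1}=\Delta^\top x_t+\beta p_td_t.\tag{B.9}$$
Define $y_0=0$, $y_{t+1}=x_t+\beta p_ty_t$ and $z_t=q_ty_t$. Then
$$d_t=\Delta^\top y_t,\qquad\ell_t(\theta):=\log\{M_t(\theta)/M_t\}=\Delta^\top z_t.$$

Take a box in the coordinates $(\omega,\beta,\phi)$ that contains $\Theta$ and has $|\beta|\le\rho$. On this box, Lemma 3 gives $y_t\preceq(1,H_t^{1/2},H_t)$ componentwise, and $\partial_\theta\eta_t(\theta)\preceq H_t$.

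The *local box* is the part where $|\phi-\phi_\infty|\le\delta$, for a small fixed $\delta$. We claim that there, with all $\theta$-derivatives up to any fixed order,
$$p_ty_t\preceq(1,H_t^{1/2},H_t),\qquad z_t\preceq(H_t^{-1},H_t^{-1/2},1).\tag{B.10}$$
All derivatives of $s_c$ and $\log s_c$ of positive order are bounded. So the claim is immediate if $\phi_\infty<1$, where $H_t\preceq1$.

If $\phi_\infty=1$, then (B.7) and (B.9) give $|d_t|\le H_t/4+Z_t\sqrt{H_t}$. Either $H_t\le CZ_t^2$, or the whole segment lies above $H_t/2$. It follows that on the segment, for every $j$,
$$1-s_c'\preceq H_t^{-j},\qquad s_c^{(k)}\preceq H_t^{-j}\ \ (k\ge2),\qquad(\log s_c)^{(k)}\preceq H_t^{-k}\ \ (k\ge1).$$
Differentiate the recursions and use Lemma 3(1) inductively. All derivatives of $\eta_t(\theta)$ are $\preceq H_t$, those of $p_t$ are $\preceq1$, and those of $q_t$ are $\preceq H_t^{-1}$. This proves (B.10).

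*Step 2. A global lower bound.* Put $\mathcal H(\theta)=\sum\{\sqrt{M_t(\theta)}-\sqrt{M_t}\}^2$. We show that
$$\|\Delta\|_n^2\le O_p(1)\,\mathcal H(\theta)\quad\text{uniformly on }\Theta.\tag{B.11}$$

Consider first the normalized matrix $\sum x_tx_t^\top/H_t$. Its $(\omega,\phi)$ block has diagonal entries at most one and determinant exactly $1-1/\Gamma$. Its $(\alpha,\alpha)$ entry is $\sigma^2(1-B/n)+o_p(1)$. Its other entries are $O_p(L/\sqrt n)$ by Lemma 3(3). By Proposition 1, its smallest eigenvalue is bounded away from zero with probability tending to one.

Choose an envelope that dominates $\max(-\eta_t,0)$, $\sup_\theta|d_t|/H_t$, $(H_t/H_{t-1})^{\pm1}$ and $\varepsilon_{t-1}^2$. Let $E_t=\{Z_t\vee Z_{t+1}\le K\}$. By Lemma 3(2), deleting the terms outside $E_t$ changes the normalized matrix by $O_p(1)/K$.

On $E_t$, we have $\eta_t\ge-K$ and $|d_t|\le KH_t$. A fixed fraction of the segment then lies above a fixed level, so $p_t$ is bounded below. The $t$th term of $\mathcal H$ is therefore at least $c_Kd_t^2/H_t$, with $c_K>0$, and likewise at $t+1$. Since $(\Delta^\top x_t)^2\le2d_t^2+2d_{t+1}^2$ by (B.9), taking $K$ large proves (B.11).

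*Step 3. Localization.* We use the midpoint device of van de Geer (2000). Put $\bar\ell_t=\log[\{M_t(\theta)+M_t\}/(2M_t)]$. By concavity of $X\log m-m$ in $m$, and since $e^\ell-1-\ell\ge(e^{\ell/2}-1)^2$,
$$\tfrac12\{Q_n(\theta)-Q_n(\theta_n)\}\le\sum U_t\bar\ell_t(\theta)-\tfrac1{16}\mathcal H(\theta).$$
The inequality $s_c'\le\min(1,s_c/c)$ gives $\partial_\theta\bar\ell_t\preceq1$ on the whole box.

At each fixed $\theta$, the martingale on the right is $O_p(\sqrt A)$. Its Lipschitz constant in $\theta$ is at most $\sum|U_t|Z_t=O_p(\sqrt{nA})=O_p(A)$. A finite net shows that its supremum is $o_p(A)$. Hence $\mathcal H(\widehat\theta)=o_p(A)$, and (B.11) gives $\widehat\phi-\phi_n\to0$. So $\widehat\theta$ lies in the local box with probability tending to one.

*Step 4. Rate and expansion.* We have $Q_n(\theta)-Q_n(\theta_n)\le\Delta^\top\sum U_tz_t(\theta)-\mathcal H(\theta)$. By (B.10) and Lemma 3(3), the first term is $O_p(L)\|\Delta\|_n$ on the local box. With $\widehat\Delta=\widehat\theta-\theta_n$, (B.11) now gives
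$$\|\widehat\Delta\|_n=O_p(L),\qquad|\widehat\Delta|=O_p(L/\sqrt B)=o_p(1).$$
Thus $\widehat\theta$ is interior, and its first-order condition reads
$$\sum(U_t-p_td_t)\,\partial_\theta\ell_t(\widehat\theta)=O_p(1).$$

Let $z_t^0=z_t(\theta_n)$ and $I=\sum M_tz_t^0z_t^{0\top}$. Use the identities
$$\partial_i\ell_t(\theta)-z_{t,i}^0=\int_0^1\Delta^\top\partial_\theta z_{t,i}(\theta_n+s\Delta)\,ds+\Delta^\top\partial_iz_t(\theta),$$
$$p_td_t-M_t\Delta^\top z_t^0=\Delta^\top\{p_ty_t(\theta)-p_ty_t(\theta_n)\}.$$
Bound the resulting martingales by Lemma 3(3), and the other sums by Lemma 3(2) and the Cauchy–Schwarz inequality. The error in row $i$ is
$$O_p\big(L|\widehat\Delta|\sqrt{n_i}+L\|\widehat\Delta\|_n\big)=O_p\big(L^2\sqrt{n_i/B}\big)=o_p(\sqrt{n_i}).$$
Let $\mathcal I$ be the normalized version of $I$, and put $\mathcal S_i=n_i^{-1/2}\sum U_tz_{t,i}^0=O_p(L)$. We have shown that
$$\mathcal I\,(\sqrt{n_i}\,\widehat\Delta_i)_{i\le3}=\mathcal S+o_p(1).\tag{B.12}$$

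The same bounds show that the normalized estimated information is $\mathcal I+o_p(1)$. The matrix $\mathcal I$ is $O_p(1)$ by (B.10). Its inverse is $O_p(1)$, as one sees by letting $\theta\to\theta_n$ in (B.11).

Next, $\sum(p_td_t)^2=O_p(L^2\max_tH_t)=o_p(A)$ at $\widehat\theta$. Also $\sum(U_t^2-\sigma^2M_t)=O_p(\lambda^{3/2})=o_p(A)$, and $\sum M_t=A-n\asymp_pA$. Hence $\widehat\sigma^2\to\sigma^2$ and $\mathrm{se}\asymp_p1/\lambda$.

*Step 5. Regime I.* At $\theta_n$, truncating the recursion for $y_t$ after $j$ steps changes it by at most $\varrho^jZ_tH_t$. The truncated summand of $I$ is a continuous function of $\theta_n$ and $(M_{t-j},X_{t-j},\dots,X_{t-1})$. Averages of bounded functions of this kind converge to constants. To see this, apply Lemma 2 to their conditional expectations given $M_{t-j}$, and the martingale law of large numbers to the differences.

The summands of $I$ are $\preceq H_t$. By (B.3) or (B.8), $\mathbb E\sum(Z_tH_t)^{1+\delta}=O(n)$. This removes both truncations and gives Lyapunov's condition for the score. So $I/n$ has a deterministic positive definite limit. The martingale central limit theorem and (B.12) give $T_n(\phi_n)\Rightarrow N$.

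*Step 6. Regimes II and III.* By Step 1 and (B.7),
$$\begin{gathered}(1-\beta)z_{t,1}^0-H_t^{-1}\preceq H_t^{-2},\qquad z_{t,2}^0-H_t^{-1}\sum_{j\ge1}\beta^{j-1}U_{t-j}\preceq H_t^{-3/2},\\|(1-\beta)z_{t,3}^0-1|\le Z_t(H_t^{-1/2}+b).\end{gathered}$$
Here we omit terms proportional to $\beta^t$, which contribute $O_p(1)$ to all sums. The double sum $\sum_t\sum_j\beta^{j-1}U_{t-j}$ is a sum of the $U_t$ with bounded deterministic weights, so it is $O_p(\sqrt A)$. Using $b^2A=O_p(n)$ and $n=o_p(A)$, we obtain
$$(1-\beta)\mathcal S_3=S/\sqrt A+o_p(1),\qquad(1-\beta)^2\mathcal I_{33}\to1,\qquad I_{13}=O_p(n),\qquad I_{23}=O_p(\sqrt A+n).$$

In regime II, $\mathcal I_{13}$ and $\mathcal I_{23}$ are therefore $O_p(\Gamma^{-1/2}+n^{-1/2})=o_p(1/L)$. Since $\mathcal S=O_p(L)$, (B.12) gives $T_n(\phi_n)=S/(\sigma\sqrt A)+o_p(1)$.

In regime III, $L=O_p(1)$, $(1-\beta)^2I_{11}\sim B$ and $(1-\beta)^2I_{13}\sim n$. In $I_{12}$, replace $H_t^{-1}$ by $H_{t-j}^{-1}$ using (B.7). The main term becomes a martingale, and
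$$I_{12}=O_p(\sqrt B+B+b\sqrt{nB})=o_p(\sqrt{nB}).$$
So the $(\omega,\phi)$ block of $\mathcal I$ has a deterministic limit and decouples from $\alpha$. Lyapunov's condition for $(\mathcal S_1,\mathcal S_3)$ holds because $N_{-2}/B^2\to0$ and $N_2/A^2\to0$. The martingale central limit theorem and (B.12) give $T_n(\phi_n)\Rightarrow N$. ∎

### B.4 Proofs of Theorems 2–4

*Proof of Theorem 3 and Corollary 2.* By Propositions 1 and 2, every subsequence has a further subsequence along which $T_n(\phi_n)$ converges to a law with the factor-two property. Such laws are continuous. Applying this to sequences that approach the infimum or the supremum proves the displayed bounds. Corollary 2 follows, with exactness supplied by (3) at $\kappa=0$. ∎

*Proof of Theorem 2.* If $\kappa>1$, regime I applies. Otherwise $b=0$, so case (ii) and regime II apply with $b_0=0$. The limit is (B.6), and by scaling it does not depend on $x$. It is normal for $\kappa=1$. For $\kappa<0$, undoing the time change gives (2) with dimension $-2\kappa$.

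The rates solve $n\mu(1/\lambda)=x\lambda^2$. The order of $\mu(1/\lambda)$ is $\log\lambda$, $\lambda^{1-\kappa}$, $\lambda/\log\lambda$ and $\lambda$ for $\kappa=1$, $0<\kappa<1$, $\kappa=0$ and $\kappa<0$, respectively.

It remains to prove (3). For $\kappa=0$, $\tau$ is the time at which $W$ first hits a fixed negative level. Hence $T_0$ has the law of $-|N|$.

Let $0<\kappa<1$. Write $\tau_s$ for the inverse local time and $\mathsf S_s=W(\tau_s)$. By the strong Markov property, $(\mathsf S_s,\tau_s)$ is a Lévy process. By scaling, its law at time $s$ is that of $(s^{1/(1+\kappa)}\mathsf S_1,\ s^{2/(1+\kappa)}\tau_1)$.

During an excursion of $V$ that starts at time $u_0$,
$$W_u-W_{u_0}=V_u+\frac\kappa2\int_{u_0}^u\frac{dv}{V_v}\ge0.$$
So $\mathsf S$ has no negative jumps, and $W$ reaches new minima only on the zero set of $V$. For $y>0$, put $s_y=\inf\{s:\mathsf S_s<-y\}$. Then $\tau_{s_y}$ is the first-passage time of $W$ below $-y$. Its density is $yu^{-3/2}\Phi'(y/\sqrt u)$.

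Kendall's identity (Bertoin, 1996, Corollary VII.3) states that a Lévy process without negative jumps satisfies $s\Pr(s_y\in ds)\,dy=y\Pr(-\mathsf S_s\in dy)\,ds$. Apply it under the exponential change of measure with density proportional to $e^{-q\tau_s}$, for each $q>0$. Uniqueness of Laplace transforms gives
$$s\Pr(s_y\in ds,\ \tau_{s_y}\in du)\,dy=y\Pr(-\mathsf S_s\in dy,\ \tau_s\in du)\,ds.$$
Divide by $sy$ and integrate over $s$ to obtain
$$\int_0^\infty\Pr(-\mathsf S_s\in dy,\ \tau_s\in du)\frac{ds}s=u^{-3/2}\Phi'(y/\sqrt u)\,dy\,du.$$
For $z\le0$, integrate over $\{y>|z|\sqrt u,\ 1\le u\le e\}$. The right side gives $\Phi(z)$. By scaling, the left side gives
$$\mathbb E\Big[\mathbf 1_{\{T_\kappa<z\}}\int_0^\infty\mathbf 1_{\{1\le s^{2/(1+\kappa)}\tau_1\le e\}}\frac{ds}s\Big]=\frac{1+\kappa}2\Pr(T_\kappa<z).$$
The law of $T_\kappa$ is continuous by Theorem 3, so this is (3). ∎

*Proof of Theorem 4.* We have $T_n(1)=T_n(\phi_n)-(1-\phi_n)/\mathrm{se}$, where $T_n(\phi_n)$ is tight and $\mathrm{se}\asymp_p1/\lambda$. It suffices to show that $\lambda(1-\phi_n)\to\infty$. This is clear in regime I.

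Otherwise $\kappa_n=\kappa-b$, and $\mu(b)$ is decreasing in $\kappa_n$. At fixed $\kappa$, the function $b^2\mu(b)$ is regularly varying at zero with positive index. So $b\lambda_n^0\to\infty$ implies $nb^2\mu(b)\to\infty$. Case (i) then applies, and $b\lambda\to\infty$.

For the last claim, work under the null parameter, and evaluate the filter at $(\omega,\alpha,\phi_n)$ from the same $M_0$. By (B.9), $|d_t|\le(1-\phi_n)Z_tH_t$. Since $\sqrt{s_c}$ and $s_c$ are Lipschitz, the $t$th term of $\mathcal H$ is at most $Cd_t^2/H_t$. Hence $\mathcal H=O_p\{(1-\phi_n)^2A\}=o_p(1)$.

For Poisson observations, the Hellinger process of the two laws is at most $\mathcal H/2$. If a Hellinger process tends to zero in probability and the initial laws agree, the total variation distance tends to zero (Jacod and Shiryaev, 2003, Section V.4). Power and level therefore have the same limit. ∎
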